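\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title[Whittle's conjecture for birth-and-death bandits]{Whittle's Conjecture for Birth-and-Death Restless Bandits, with a Guarantee for Every Number of Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider ergodic restless bandits with $N$ finite-state arms, all possibly different, of which $M$ can be active at a time. Whittle conjectured that his index policy is asymptotically optimal. This is false in general, and the general positive results assume that a mean field dynamics has a global attractor. We prove the conjecture, with no such hypothesis, when the active and passive transition laws of each arm interlace in the order given by the index. This covers birth-and-death arms with a monotone index on which activation pushes the state towards lower indices. The result follows from an inequality valid for all $N$ and $M$. When at most $M$ arms may be active, it also shows that the index policy obtains at least the fraction $1-M^Me^{-M}/M!\geq 1-1/e$ of the optimal gain over idling. This constant is the best possible relative to Whittle's relaxation. The loss per arm is of order $N^{-1/2}$, with constants independent of the dynamics, and it is exponentially small in the nondegenerate case. A case study treats routing, make-to-stock production and repair.
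\end{abstract}

\maketitle

\noindent\textbf{Keywords}: restless bandits; Whittle index; ergodic criterion; birth-and-death process; stationary mean field; monotone coupling; approximation ratio

\section{Introduction}
\label{sec:intro}

In a restless bandit problem a controller shares a scarce resource among $N$ Markov chains, called arms. At most $M$ arms can be active at a time, and the passive ones keep evolving. Computing an optimal policy is PSPACE-hard (see \cite{PT}). \cite{Whittle} proposed to replace the constraint by a price for activity, to attach to each state the price at which the two actions are equally good, and to activate the arms for which this number is largest. The resulting \emph{index policy} is the standard heuristic for the problem. Whittle conjectured that its long-run reward per arm becomes optimal when $N$ and $M$ grow in proportion.

\cite{WW90} disproved the conjecture with a four-state example. They also showed that it holds whenever a certain nonlinear differential equation, the mean field limit of the controlled system, has a globally attracting fixed point. Later general results on the index policy keep this hypothesis. It is not a condition on the data of the model, and in applications it is usually assumed or tested numerically.

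\smallskip
\textbf{Motivation and problem.} Many of the models in which the index is known explicitly have birth-and-death arms: queues, inventories, fleets of machines. There the index is monotone in the state, and activation moves an arm towards states where it is needed less. Numerical studies have long found the index policy to be close to optimal in such models (see \cite{VW}, \cite{GKO}, \cite{LAV}). To our knowledge, it has remained open whether Whittle's conjecture holds for this class with arbitrarily many states and types of arms. We are also not aware of a constant-factor guarantee for the index policy in this class when $N$ and $M$ are fixed. We answer both questions for finite state spaces.

Our starting point is the treatment of stationary mean field games in \cite{CDF}. That paper freezes the scalar through which the agents interact and solves the ergodic problem of one agent through the \emph{derivative} of its potential. The order of the real line then produces a barrier rule, and the $N$-player system is analysed through independent copies of the barrier process. We carry this scheme over to restless bandits, with the price of activity as the frozen scalar. Two new steps are needed, because the constraint couples the dynamics of the arms. First, we use the increments of a potential as a distance between each true arm and its independent copy. Second, we make this comparison at every price, and not only at the one that balances supply and demand, and we integrate over prices.

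\smallskip
\textbf{Contributions.} Let each arm follow, independently of the others and in stationarity, the rule that is optimal at price $\theta$. Let $S^\theta$ be the number of active arms, a sum of independent Bernoulli variables. Write $J^\star$ for the long-run reward of the index policy, $V$ for the optimal reward, and $R^\circ$ for the reward of never activating. Our first result (Theorem \ref{thm:main}) is
\begin{equation}
\label{eq:intro}
\int_0^\infty \E\big[S^\theta\wedge M\big]\,d\theta\ \leq\ J^\star-R^\circ\ \leq\ V-R^\circ\ \leq\ \int_0^\infty \big(\E[S^\theta]\wedge M\big)\,d\theta .
\end{equation}
The last inequality is Whittle's relaxation, and the first one is new. The two outer terms differ only in the order of an expectation and a minimum. The inequality holds in discrete and in continuous time, under a condition on the transition matrices that we call interlacing.

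Second, \eqref{eq:intro} yields $J^\star-R^\circ\geq(1-M^Me^{-M}/M!)(V-R^\circ)$ for all $N$ and $M$ (Theorem \ref{thm:ratio}). For instance, index routing to heterogeneous service stations always earns more than $63\%$ of the optimal profit in the model of Section \ref{sec:case}.

Third, we prove Whittle's conjecture for interlacing arms (Theorem \ref{thm:whittle}). The arms may all be different. The loss per arm is $O(N^{-1/2})$, with a constant that depends only on $M/N$ and on the range of the rewards. It improves to $O(1/N)$ or to an exponentially small quantity under explicit conditions on the function $\theta\mapsto\E[S^\theta]$ (Theorem \ref{thm:rates}). Two examples show that neither half of the interlacing condition can be dropped from the guarantee.

\smallskip
\textbf{Related literature.} The closest results concern the index policy under the attractor hypothesis. After \cite{WW90}, \cite{Verloop} treated several types of arms and more general priority rules, and \cite{GGY} obtained an exponential rate under a nondegeneracy condition. The hypothesis holds for identical continuous-time arms with at most three states (see \cite{WW91}). Asymptotic optimality of index-type rules has also been established in particular models, for example in \cite{KAM} and \cite{FMT}.

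Another line of work avoids the attractor hypothesis by changing the policy; see \cite{Hong23,Hong24a,Hong24b}, \cite{GN}, and \cite{ZHW} for fully heterogeneous arms. Those results allow more general arms than ours. They do not concern the index policy, and their constants depend on the dynamics of the arms. Similarly, the factor-two guarantees of \cite{GMS} are for modified index rules and for other classes of arms.

Several of our tools are known. The marginal work $w$ of Section \ref{sec:problem} and its relation to the index are due to \cite{NM01,NM02}. Bounding the loss of an index rule by a sum over index levels goes back to \cite{GG} and \cite{GNA}. Monotone couplings are classical (see \cite{Daley}), and Poisson equations are a standard device in mean field error estimates (see \cite{Ying}). A virtual system of independent arms appears in \cite{Hong23}, where it defines the policy; here it only serves the analysis. The constant $1-M^Me^{-M}/M!$ is the correlation gap of \cite{Yan}. The new ingredient is Lemma \ref{lem:key}, which bounds the loss at each index level by a quantity computed from independent arms.

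\smallskip
\textbf{Structure of the paper.} Section \ref{sec:setting} describes the arms, and Section \ref{sec:problem} the control problem and the index. Section \ref{sec:perf} states the results for a fixed number of arms, and Section \ref{sec:approx} those for many arms. Section \ref{sec:case} contains the case study and the examples, and Section \ref{sec:concl} concludes. The proofs are in the Appendices.

\section{The probabilistic setting}
\label{sec:setting}

Arm $i\in\{1,\dots,N\}$ has a state space $E_i=\{0,\dots,n_i\}$, two stochastic matrices $P_i^0$ (passive) and $P_i^1$ (active), and a reward function $r_i:E_i\times\{0,1\}\to\R$. Its state and action at time $t$ are $X_{i,t}$ and $A_{i,t}$. The initial states are fixed and arbitrary. When an arm in state $x$ with action $a$ is updated, it draws its new state from $P_i^a(x,\cdot)$, using fresh independent randomness.

We allow two timings. In \emph{discrete time}, all arms are updated at every step. In \emph{continuous time}, each arm is updated at the jumps of its own Poisson process of rate one, and these processes are independent. In discrete time, $T$ is an integer and $\int_0^T dt$ stands for $\sum_{t=0}^{T-1}$. Under either timing, for non-anticipative actions and any $v:E_i\to\R$,
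\begin{equation}
\label{eq:dynkin}
\E\big[v(X_{i,T})-v(X_{i,0})\big]=\E\int_0^T\big(P_i^{A_{i,t}}v-v\big)(X_{i,t})\,dt .
\end{equation}
A continuous-time model given by rate matrices $Q_i^a$ takes this form with $P_i^a=I+Q_i^a/\Lambda$, for a large common constant $\Lambda$. The corresponding change of time affects neither long-run average rewards nor indices.

\subsection{On the arms: characteristics and requirements}

We drop the subscript $i$ when a single arm is discussed. For probability laws on $E$, we write $p\preceq p'$ if $p(v)\leq p'(v)$ for every nondecreasing function $v$.

\begin{assumption}[Interlacing]
\label{ass:inter}
For every arm,
\[
P^1(x,\cdot)\preceq P^0(x,\cdot)\quad(0\leq x\leq n),\qquad P^0(x,\cdot)\preceq P^1(x+1,\cdot)\quad(0\leq x<n).
\]
\end{assumption}

In words, activation lowers the next state, but by no more than starting one level lower would.

\begin{remark}
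\label{rem:bd}
Consider a continuous-time birth-and-death arm, with birth rates $\lambda(x,a)$ and death rates $\mu(x,a)$. The first inequality says that
\[
\lambda(x,1)\leq\lambda(x,0)\quad\text{and}\quad\mu(x,1)\geq\mu(x,0).
\]
The second reduces to $\lambda(x,0)+\mu(x+1,1)\leq\Lambda$, and so it is automatic for large $\Lambda$.

Longer jumps are allowed too. For example, Assumption \ref{ass:inter} holds for the slotted queue $X_{t+1}=\min\{n,(X_t-A_tD_t)^++Z_t\}$, with i.i.d.\ pairs of service indicators $D_t\in\{0,1\}$ and arrival batches $Z_t\geq0$.
\end{remark}

A \emph{threshold rule} is a nondecreasing map $a:E\to\{0,1\}$. Its transition matrix is $P^a(x,\cdot):=P^{a(x)}(x,\cdot)$.

\begin{assumption}
\label{ass:uni}
For every arm and every threshold rule $a$, the matrix $P^a$ has a single closed communicating class.
\end{assumption}

We shall use the following standard consequences (see Chapter 8 and Appendix A in \cite{Puterman}). The matrix $P^a$ has a unique invariant law $\pi$. For every $u:E\to\R$, the Poisson equation $\rho+h=u+P^ah$ has a unique solution $(\rho,h)$ with $h(0)=0$, and $\rho=\pi(u)$. Finally,
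\begin{equation}
\label{eq:abel}
\lim_{\delta\uparrow1}\,(1-\delta)\sum_{t\geq0}\delta^t(P^a)^tu(x)=\pi(u),\qquad x\in E.
\end{equation}

\section{The ergodic restless bandit problem}
\label{sec:problem}

Fix an integer $1\leq M\leq N$. A policy $A$ is \emph{admissible} if it is non-anticipative, possibly randomized, and satisfies $\sum_iA_{i,t}\leq M$ at all times. The version with exactly $M$ active arms is treated in Section \ref{sec:approx}. Set
\[
J_T(A):=\frac1T\,\E\int_0^T\sum_{i=1}^Nr_i(X_{i,t},A_{i,t})\,dt,\qquad J(A):=\liminf_{T\to\infty}J_T(A),\qquad V:=\sup_A\,\limsup_{T\to\infty}J_T(A).
\]

If the constraint is replaced by a price $\theta$ per unit of activity, each arm faces the ergodic Bellman equation
\begin{equation}
\label{eq:bellman}
\rho^\theta+h^\theta(x)=\max_{a\in\{0,1\}}\big\{r(x,a)-\theta a+P^ah^\theta(x)\big\},\qquad h^\theta(0)=0 .
\end{equation}
The advantage of activating in state $x$ is
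\[
q^\theta(x):=r(x,1)-r(x,0)-\theta+(P^1-P^0)h^\theta(x).
\]

\begin{assumption}[Monotone index]
\label{ass:index}
For every arm there is a nondecreasing function $W:E\to\R$ with the following property. For each $\theta\geq0$, equation \eqref{eq:bellman} has a solution such that
\[
q^\theta(x)\geq0\ \text{ if }W(x)\geq\theta,\qquad q^\theta(x)\leq0\ \text{ if }W(x)\leq\theta .
\]
\end{assumption}

This is Whittle's indexability, required at nonnegative prices only, and $W$ is the index. Any index becomes nondecreasing after the states are relabelled. The real restriction is therefore that interlacing holds in the order given by the index. \textbf{Assumptions \ref{ass:inter}, \ref{ass:uni} and \ref{ass:index} are in force from now on}, except where we say otherwise.

\begin{definition}[Index policy]
\label{def:index}
The policy $A^\star$ activates, among the arms with $W_i(X_{i,t})>0$, the $M$ with the largest index, or all of them if there are fewer than $M$. Ties are broken by any fixed function of the current states. We write $J^\star:=J(A^\star)$.
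\end{definition}

For $\theta\geq0$, the threshold rule $a^\theta:=\one_{\{W>\theta\}}$ attains the maximum in \eqref{eq:bellman}. Let $\pi^\theta$ be its invariant law, and let $\alpha(\theta):=\pi^\theta(a^\theta)$ be the fraction of time for which it is active. The \emph{work potential} $g^\theta$ is the solution to
\begin{equation}
\label{eq:poisson}
\alpha(\theta)+g^\theta=a^\theta+P^{a^\theta}g^\theta,\qquad g^\theta(0)=0,
\end{equation}
and we define
\[
\gamma^\theta:=(P^0-P^1)g^\theta,\qquad w^\theta:=1-\gamma^\theta .
\]
One extra activation in state $x$ costs one unit of work now and saves $\gamma^\theta(x)$ units later. The net amount $w^\theta(x)$ is the marginal work. We do not assume that it is positive. Finally, $\rho^\circ$ denotes the long-run reward of an arm that is never activated.

The next lemma collects what we need about one arm. It is proved in Appendix \ref{app:single}.

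\begin{lemma}
\label{lem:single}
For every arm and every $\theta\geq0$:
\begin{enumerate}
\item[(i)] $g^\theta$ is nondecreasing and $\gamma^\theta\geq0$;
\item[(ii)] $\rho^\theta=\rho^\circ+\int_\theta^\infty\alpha(s)\,ds$, and $\alpha$ is a nonincreasing step function with bounded support;
\item[(iii)] $a^0(x)\,q^0(x)=\int_0^\infty a^s(x)\,w^s(x)\,ds$ for every $x\in E$.
\end{enumerate}
\end{lemma}

\section{Performance of the index policy for every number of arms}
\label{sec:perf}

Let $S^\theta$ be a sum of $N$ independent Bernoulli variables with means $\alpha_1(\theta),\dots,\alpha_N(\theta)$, and put
\[
m(\theta):=\E[S^\theta],\qquad R^\circ:=\sum_{i=1}^N\rho_i^\circ .
\]
Under the index policy, an arm with index above $\theta$ may have to wait. The central estimate says that this waiting, weighted by marginal work, is no larger than the overflow of the independent system. Its proof is in Appendix \ref{app:key}.

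\begin{lemma}
\label{lem:key}
Under the index policy, for every $\theta\geq0$ and $T>0$,
\[
\E\int_0^T\sum_{i=1}^Na_i^\theta(X_{i,t})\,(1-A^\star_{i,t})\,w_i^\theta(X_{i,t})\,dt\ \leq\ T\,\E\big[(S^\theta-M)^+\big]+\sum_{i=1}^Ng_i^\theta(n_i).
\]
\end{lemma}

Integrating over $\theta$ gives our main result, as shown in Appendix \ref{app:main}.

\begin{theorem}
\label{thm:main}
For every $N$, every $M$ and every initial state,
\[
R^\circ+\int_0^\infty\E\big[S^\theta\wedge M\big]\,d\theta\ \leq\ J^\star\ \leq\ V\ \leq\ B:=R^\circ+\int_0^\infty\big(m(\theta)\wedge M\big)\,d\theta .
\]
Moreover, $B$ equals Whittle's bound $\min_{\theta\geq0}\{\theta M+\sum_i\rho_i^\theta\}$.
\end{theorem}

For an integer $k\geq1$, let
\[
\kappa_k:=1-\frac{k^ke^{-k}}{k!}.
\]
Then $\kappa_k\geq\kappa_1=1-1/e$, and $1-\kappa_k\leq(2\pi k)^{-1/2}$ by Stirling's inequality. The following guarantee is proved in Appendix \ref{app:ratio}.

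\begin{theorem}
\label{thm:ratio}
For every $N$ and $M$,
\[
J^\star-R^\circ\ \geq\ \kappa_M\,(B-R^\circ)\ \geq\ \kappa_M\,(V-R^\circ).
\]
For each $M$, the constant $\kappa_M$ in the first inequality cannot be replaced by a larger one independent of $N$ and of the arms.
\end{theorem}

\section{Many arms: Whittle's conjecture and rates of convergence}
\label{sec:approx}

Whittle required exactly $M$ arms to be active. Let $V^=$ be the optimal reward under this constraint. Let $J^=$ be the reward of the policy that activates the $M$ arms with the largest index, whatever the signs. Negative prices now matter, so for this version \textbf{we ask that Assumption \ref{ass:index} hold for all $\theta\in\R$}, and we define $S^\theta$ and $m(\theta)$ for all $\theta$ as before.

Let $W_{\min}$ and $W_{\max}$ be the smallest and the largest index over all arms and states. Set $\Omega:=\max_i(\max r_i-\min r_i)$ and
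\begin{equation}
\label{eq:d}
d(\theta):=m(\theta)\wedge M-\E[S^\theta\wedge M]=\min\big\{\E[(S^\theta-M)^+],\ \E[(M-S^\theta)^+]\big\}.
\end{equation}
The second equality holds because the two expectations in the minimum differ by $m(\theta)-M$.

\begin{theorem}
\label{thm:whittle}
If $1\leq M\leq N-1$, then
\[
0\leq V^=-J^=\leq\int_{W_{\min}}^{W_{\max}}d(\theta)\,d\theta\leq N\,\Omega\left(\frac1{\sqrt{2\pi M}}+\frac1{\sqrt{2\pi(N-M)}}\right).
\]
In particular, along any sequence of systems with $M/N\to\beta\in(0,1)$ and $\Omega$ bounded, one has $(V^=-J^=)/N=O(N^{-1/2})$. Thus Whittle's conjecture holds for interlacing arms.
\end{theorem}

The last bound involves neither the number of states, nor a mixing time, nor the number of different types of arms. The proof is in Appendix \ref{app:whittle}.

Faster rates hold for both versions of the problem. Let $(\Gamma,\mathcal I)$ stand either for $(V-J^\star,[0,W_{\max}\vee0])$ or for $(V^=-J^=,[W_{\min},W_{\max}])$.

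\begin{theorem}
\label{thm:rates}
One has
\[
\Gamma\leq\sqrt{\frac{\pi N}8}\int_{\mathcal I}\exp\Big(-\frac{2\,(m(\theta)-M)^2}N\Big)\,d\theta .
\]
In particular, for $\eta>0$:
\begin{enumerate}
\item if $|m(\theta)-M|\geq\eta N$ for a.e.\ $\theta\in\mathcal I$, then $\Gamma\leq|\mathcal I|\sqrt{\pi N/8}\;e^{-2\eta^2N}$;
\item if $|m(\theta)-M|\geq\eta N|\theta-\theta^\star|-\sqrt N$ for some $\theta^\star$ and a.e.\ $\theta\in\mathcal I$, then $\Gamma\leq3/\eta$.
\end{enumerate}
\end{theorem}

This is proved in Appendix \ref{app:rates}. Suppose that there are finitely many types of arms, in fixed proportions. Then $m/N$ takes finitely many values, which do not depend on $N$. So Claim (1) applies, for large $N$, for all but finitely many values of $\lim M/N$. This gives the exponential rate of \cite{GGY} for our class without the attractor hypothesis. Claim (2) concerns populations whose indices are spread out. There the \emph{total} loss stays bounded as $N$ grows.

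\section{Explicit illustrations in a case study}
\label{sec:case}

\subsection{Routing, production and repair}

We work in continuous time. An arm holds a stock $y\in\{0,\dots,n\}$, with $n\geq1$. The stock falls by one at rate $\mu(y)$. If the arm is active and $y<n$, it rises by one at rate $\lambda>0$. Profit accrues at the rate
\[
f(y)=R\,\mu(y)-c(y).
\]
Here $R\geq0$; the function $\mu$ is concave and nondecreasing, with $\mu(0)=0<\mu(1)$; and $c$ is convex and nondecreasing, with $c(0)=0$. All these data may vary from arm to arm. The model includes the following three problems.
\begin{itemize}
\item \emph{Admission and routing} (cf.\ \cite{NM02}, \cite{GKO}). Here $M=1$ and $\lambda$ is the rate of a common arrival stream. Each arrival is sent to one station or rejected, and $\mu(y)$ is the departure rate of a station with $y$ customers.
\item \emph{Make-to-stock production with lost sales} (cf.\ \cite{VW}). Here $M$ machines make $N$ products, at most one machine per product, and $\mu(y)$ equals the demand rate for $y\geq1$.
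\item \emph{Repair}. Here $M$ crews serve $N$ fleets, at most one crew per fleet. The stock $y$ counts the working units, and $\mu$ is linear.
\end{itemize}

Write $\Delta v(j):=v(j+1)-v(j)$. Introduce the speed measure and its partial sums,
\[
s(y):=\frac{\lambda^y}{\mu(1)\cdots\mu(y)},\qquad G(y):=\sum_{z=0}^ys(z),
\]
with $s(0)=1$. Define
\begin{equation}
\label{eq:Wcase}
W(y):=\lambda R-\lambda\,\frac{\sum_{j\leq y}G(j)\Delta c(j)}{\sum_{j\leq y}G(j)\Delta\mu(j)}\quad(y<n),\qquad W(n):=W(n-1)\wedge0 .
\end{equation}
Index formulas of this kind are known from the works just cited. For completeness, we verify \eqref{eq:Wcase} in Appendix \ref{app:case}.

\begin{theorem}
\label{thm:case}
In the variable $x=n-y$, these arms satisfy Assumptions \ref{ass:inter}, \ref{ass:uni} and \ref{ass:index}, with index \eqref{eq:Wcase}. For $\theta\geq0$ one has $\alpha(\theta)=1-s(k)/G(k)$, where $k=\#\{y:W(y)>\theta\}$. Moreover, $R^\circ=0$, and therefore
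\[
J^\star\geq\kappa_M\,V\qquad\text{for all }N\text{ and }M.
\]
\end{theorem}

Both bounds in Theorem \ref{thm:main} are thus explicit finite sums. As in \cite{CDF}, the stationary law at a frozen price is the speed measure truncated at a barrier.

\subsection{The two halves of the interlacing condition}

In the next two examples time is discrete, $M=1$ and $R^\circ=0$. Assumptions \ref{ass:uni} and \ref{ass:index} hold, as does one of the two inequalities in Assumption \ref{ass:inter}. Nevertheless, $J^\star/V$ is arbitrarily small.

\subsubsection{Without the first inequality}
Take two arms with states $\{0,1\}$, let $\varepsilon\in(0,1)$, and put $\eta=\varepsilon^2$. Arm 1 is in state $1$ with probability $\varepsilon$ at each step, independently of the past and of the action. Its reward is $2ax$, so $W_1(x)=2x$.

Arm 2 has reward $ax$. When passive, it moves to $0$. When active, it moves from $0$ to $1$ with probability $\eta$, and from $1$ to $0$ with probability $\eta^2$. Equation \eqref{eq:bellman} is solved by
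\[
\rho^\theta=\Big(\frac1{1+\eta}-\theta\Big)^+,\qquad h^\theta(1)=\min\Big\{\frac1{\eta(1+\eta)},\frac{(1-\theta)^+}{\eta^2}\Big\},
\]
which gives $W_2(0)=1/(1+\eta)$ and $W_2(1)=1$.

The index policy interrupts arm 2 whenever arm 1 is in state $1$. Hence $z_t:=\P(X_{2,t}=1)$ satisfies $z_{t+1}\leq(1-\varepsilon)(\eta+z_t)$ for $t\geq1$. It follows that $\limsup_t z_t\leq\varepsilon$ and $J^\star\leq3\varepsilon$. Always activating arm 2 shows that $V\geq1/(1+\eta)\geq1/2$.

\subsubsection{Without the second inequality}
Take $N\geq2$ identical arms with states $\{0,\dots,N-1\}$ and reward $a\one_{\{x=N-1\}}$. Each arm moves from $x$ to $x+1$ modulo $N$, except that an active arm in state $0$ stays there. Equation \eqref{eq:bellman} is solved by $\rho^\theta=(1-\theta)^+/N$ and $h^\theta(x)=\rho^\theta x$. Only the state $N-1$ has a positive index.

If all arms start at $0$, the index policy keeps them synchronized, and $J^\star=1/N$. A controller can instead delay them one at a time until their states are distinct. Hence $V=1$.

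\section{Conclusions}
\label{sec:concl}

For interlacing arms, the index policy earns at least the amount in Whittle's bound with expectation and minimum interchanged. This gives Whittle's conjecture for finite birth-and-death arms with a monotone index on which activation pushes the state towards lower indices. It also gives explicit rates and a guarantee for systems of every size.

We have not treated infinite state spaces, nor arms that activation resets by many levels at once, as in age-of-information models. We also do not know whether $\kappa_M$ can be improved when the benchmark is the true optimum $V$ and not the relaxation $B$.

\section{Appendices}

\subsection{Proof of Lemma \ref{lem:single}}
\label{app:single}

We first study the potential at a fixed price, and then let the price vary.

\smallskip
\emph{Step 1.} Write $a=a^\theta$, $P=P^{a^\theta}$ and $g=g^\theta$. By Assumption \ref{ass:inter},
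\[
P(x,\cdot)\preceq P^0(x,\cdot)\preceq P^1(x+1,\cdot)\preceq P(x+1,\cdot).
\]
So $P$ maps nondecreasing functions to nondecreasing functions. Since $a$ is nondecreasing, so is $v_\delta:=\sum_{t\geq0}\delta^tP^ta$ for every $\delta\in(0,1)$. Substituting $a=\alpha(\theta)+g-Pg$ from \eqref{eq:poisson} gives
\[
v_\delta=\frac{\alpha(\theta)}{1-\delta}+g-(1-\delta)\sum_{t\geq0}\delta^tP^{t+1}g .
\]
By \eqref{eq:abel}, the last term converges to a constant function as $\delta\uparrow1$. Hence $v_\delta-v_\delta(0)\to g$, and $g$ is nondecreasing. The inequality $\gamma^\theta\geq0$ then follows from $P^1(x,\cdot)\preceq P^0(x,\cdot)$. This proves (i).

\smallskip
\emph{Step 2.} Let $0=\theta_0<\theta_1<\dots<\theta_L$ consist of $0$ and the positive values of $W$, and put $\theta_{L+1}=\infty$. On $[\theta_j,\theta_{j+1})$, the objects $a^\theta$, $\alpha(\theta)$, $g^\theta$ and $w^\theta$ do not depend on $\theta$.

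The rule $a^{\theta_j}$ attains the maximum in \eqref{eq:bellman} for every finite $\theta$ in the \emph{closed} interval $[\theta_j,\theta_{j+1}]$. Indeed, where it equals $1$ we have $W\geq\theta_{j+1}\geq\theta$, and where it equals $0$ we have $W\leq\theta_j\leq\theta$; so Assumption \ref{ass:index} applies. On this interval $(\rho^\theta,h^\theta)$ therefore solves the Poisson equation of $P^{a^{\theta_j}}$ with reward $r(\cdot,a^{\theta_j}(\cdot))-\theta a^{\theta_j}$. By uniqueness,
\[
\rho^\theta=\rho^{\theta_j}-(\theta-\theta_j)\,\alpha(\theta_j),\qquad h^\theta=h^{\theta_j}-(\theta-\theta_j)\,g^{\theta_j}.
\]
Thus $\rho^\theta$ and $q^\theta(x)$ are continuous and piecewise affine in $\theta$, with right derivatives
\[
-\alpha(\theta)\qquad\text{and}\qquad-1-(P^1-P^0)g^\theta(x)=-w^\theta(x),
\]
respectively. For $\theta\geq\theta_L$ we have $a^\theta\equiv0$, $\alpha(\theta)=0$ and $\rho^\theta=\rho^\circ$. This gives the formula in (ii).

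Next, let $a$ be any threshold rule, with invariant law $\pi$. Integrating \eqref{eq:bellman} against $\pi$ gives $\rho^\theta\geq\pi(r(\cdot,a(\cdot)))-\theta\pi(a)$, with equality for $a=a^\theta$. So $\rho^\theta$ is a maximum of affine functions of $\theta$. It is therefore convex, and $\alpha$ is nonincreasing.

Finally, if $W(x)>0$, then $q^{W(x)}(x)=0$ by Assumption \ref{ass:index}. Hence $q^0(x)=\int_0^{W(x)}w^s(x)\,ds$, which is (iii). If $W(x)\leq0$, both sides of (iii) vanish. \qed

\subsection{Proof of Lemma \ref{lem:key}}
\label{app:key}

The price $\theta$ is fixed throughout, and we omit it from $a_i$, $g_i$ and $\gamma_i$.

\smallskip
\emph{Step 1.} We couple the arms with independent copies. For $u\in(0,1)$ and $b\in\{0,1\}$, let
\[
F_i(x,b,u):=\min\big\{z\in E_i:\ P_i^b(x,\{0,\dots,z\})\geq u\big\}.
\]
If $U$ is uniform on $(0,1)$, then $F_i(x,b,U)$ has law $P_i^b(x,\cdot)$. Assumption \ref{ass:inter} is equivalent to
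\begin{equation}
\label{eq:order}
F_i(x,1,u)\leq F_i(x,0,u)\leq F_i(x+1,1,u).
\end{equation}

Let $Y_{1,0},\dots,Y_{N,0}$ have laws $\pi_1^\theta,\dots,\pi_N^\theta$, and be independent of each other and of all other randomness. At each update of arm $i$, draw a fresh uniform variable $U$, and replace the current pair $(X_i,Y_i)$ by
\[
\big(F_i(X_i,A_i^\star,U),\ F_i(Y_i,a_i(Y_i),U)\big).
\]
Then $X$ has the law of the system under the index policy. The process $Y_i$ depends only on $Y_{i,0}$ and on the clock and the uniform variables of arm $i$. So $Y_1,\dots,Y_N$ are independent stationary chains. In particular, $\sum_ia_i(Y_{i,t})$ has the law of $S^\theta$ for every $t$.

\smallskip
\emph{Step 2.} We estimate the effect of one update on one arm, and omit $i$. Let $\psi(x,y):=(g(x)-g(y))^+$. For $x,y\in E$ and $b\in\{0,1\}$, put
\[
x':=F(x,b,U),\qquad y':=F(y,a(y),U).
\]
We claim that
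\begin{equation}
\label{eq:drift}
\E[\psi(x',y')]-\psi(x,y)\leq-\big(a(x)-a(y)\big)^++a(x)(1-b)\,\gamma(x).
\end{equation}
Recall from Lemma \ref{lem:single} that $g$ is nondecreasing and $\gamma\geq0$. By \eqref{eq:poisson} and the definition of $\gamma$,
\begin{equation}
\label{eq:Pg}
P^bg(x)-g(x)=\alpha(\theta)-a(x)+(a(x)-b)\,\gamma(x).
\end{equation}
There are three cases.

If $x>y$, then $x'\geq y'$ by \eqref{eq:order}. The positive parts can be removed, and by \eqref{eq:Pg} the left side of \eqref{eq:drift} equals
\[
-(a(x)-a(y))+(a(x)-b)\gamma(x).
\]
Since $a(x)\geq a(y)$ and $a(x)-b\leq a(x)(1-b)$, the claim follows.

If $x<y$, then $x'\leq y'$. The left side of \eqref{eq:drift} is zero. The right side is nonnegative, because $a(x)\leq a(y)$.

If $x=y$ and $b\geq a(x)$, then $x'\leq y'$ and both sides are zero. If $x=y$, $b=0$ and $a(x)=1$, then $x'\geq y'$ and both sides equal $(P^0-P^1)g(x)=\gamma(x)$.

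\smallskip
\emph{Step 3.} We now use the constraint. Apply the analogue of \eqref{eq:dynkin} for the pair $(X_i,Y_i)$ to the function $\psi_i$, and sum over $i$. Since $0\leq\psi_i\leq g_i(n_i)$, inequality \eqref{eq:drift} gives
\begin{equation}
\label{eq:sum}
\E\int_0^T\sum_i\big(a_i(X_{i,t})-a_i(Y_{i,t})\big)^+dt\leq\sum_ig_i(n_i)+\E\int_0^T\sum_ia_i(X_{i,t})(1-A^\star_{i,t})\,\gamma_i(X_{i,t})\,dt .
\end{equation}
The index policy gives the arms with index above $\theta\geq0$ priority over all others, and it activates as many of them as it can. Hence, for a.e.\ $t$ (for every $t$ in discrete time),
\begin{align*}
\sum_ia_i(X_{i,t})(1-A^\star_{i,t})&=\Big(\sum_ia_i(X_{i,t})-M\Big)^+\\
&\leq\sum_i\big(a_i(X_{i,t})-a_i(Y_{i,t})\big)^++\Big(\sum_ia_i(Y_{i,t})-M\Big)^+ .
\end{align*}
Integrate this inequality over $[0,T]$ and take expectations. The first term on the right is bounded by \eqref{eq:sum}, and the second equals $T\,\E[(S^\theta-M)^+]$ by Step 1. Moving the term containing $\gamma_i$ to the left, and using $w_i^\theta=1-\gamma_i$, we obtain the lemma. \qed

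\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

We prove the upper bound first.

\smallskip
\emph{Step 1.} Let $A$ be admissible and $\theta\geq0$. By \eqref{eq:bellman},
\[
r_i(x,b)\leq\rho_i^\theta+\theta b-(P_i^bh_i^\theta-h_i^\theta)(x)
\]
for all $x$ and $b$. Using \eqref{eq:dynkin}, the constraint and Lemma \ref{lem:single}(ii), we get
\[
\limsup_{T\to\infty}J_T(A)\leq\theta M+\sum_i\rho_i^\theta=R^\circ+\int_0^\theta M\,ds+\int_\theta^\infty m(s)\,ds .
\]
The right side is at least $B$ for every $\theta$. Since $m$ is nonincreasing, it equals $B$ at $\theta=\inf\{s\geq0:m(s)\leq M\}$. Thus $V\leq B$, and $B$ is Whittle's bound. Clearly $J^\star\leq V$.

\smallskip
\emph{Step 2.} At price zero the rule $a_i^0$ attains the maximum in \eqref{eq:bellman}. Therefore, for all $x$ and $b$,
\[
r_i(x,b)+(P_i^bh_i^0-h_i^0)(x)=\rho_i^0-(a_i^0(x)-b)\,q_i^0(x).
\]
The index policy only uses actions $b\leq a_i^0(x)$. For such actions, Lemma \ref{lem:single}(iii) gives
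\[
(a_i^0(x)-b)\,q_i^0(x)=(1-b)\,a_i^0(x)\,q_i^0(x)=\int_0^\infty a_i^\theta(x)(1-b)\,w_i^\theta(x)\,d\theta .
\]
All integrands are step functions of $\theta$ with bounded support, so the order of integration can be changed freely. By \eqref{eq:dynkin} and Lemma \ref{lem:key},
\[
J_T(A^\star)\geq\sum_i\rho_i^0-\int_0^\infty\E[(S^\theta-M)^+]\,d\theta-\frac CT,
\]
where
\[
C:=\sum_i\Big(\max h_i^0-\min h_i^0+\int_0^\infty g_i^\theta(n_i)\,d\theta\Big).
\]
The constant $C$ is finite, because $g_i^\theta=0$ for large $\theta$. By Lemma \ref{lem:single}(ii), $\sum_i\rho_i^0=R^\circ+\int_0^\infty\E[S^\theta]\,d\theta$. Since $S^\theta-(S^\theta-M)^+=S^\theta\wedge M$, letting $T\to\infty$ gives the lower bound. \qed

\subsection{Proof of Theorem \ref{thm:ratio}}
\label{app:ratio}

\emph{Step 1.} We recall the proof of the known inequality (cf.\ \cite{Yan})
\begin{equation}
\label{eq:cg}
\E[S\wedge k]\geq\kappa_k\,\big(\E[S]\wedge k\big),
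\end{equation}
where $S$ is a sum of independent Bernoulli variables and $k\geq1$ is an integer.

If $v$ is concave, then $v(z)\leq v(0)+z(v(1)-v(0))$ for all integers $z\geq0$. So replacing a Bernoulli variable by a Poisson variable with the same mean can only lower the expectation of a concave function. Doing this one term at a time gives $\E[S\wedge k]\geq\phi(\E[S])$, where $\phi(t):=\E[Z_t\wedge k]$ and $Z_t$ is Poisson with mean $t$.

We have $\phi(0)=0$, and $\phi'(t)=\P(Z_t\leq k-1)$ is positive and decreasing. Therefore $\phi(t)\geq\phi(k)(t\wedge k)/k$. Finally, with $p_j:=\P(Z_k=j)$ and $p_{-1}:=0$, we have $jp_j=kp_{j-1}$, so that
\[
k-\phi(k)=\sum_{j<k}(k-j)p_j=k\sum_{j<k}(p_j-p_{j-1})=kp_{k-1}=k(1-\kappa_k).
\]
This proves \eqref{eq:cg}. Applying it with $S=S^\theta$ and $k=M$ in Theorem \ref{thm:main} gives the stated inequalities.

\smallskip
\emph{Step 2.} For sharpness, take $N$ arms with states $\{0,1\}$ and reward $ax$. At each update, an arm moves to state $1$ with probability $M/N$, whatever its state and action. All assumptions hold, with $W(x)=x$ and $R^\circ=0$. For $\theta\in[0,1)$, the variable $S^\theta$ is binomial with parameters $N$ and $M/N$, and so $B=M$. The arms are independent under every policy, whence $J^\star=\E[S^0\wedge M]$. As $N\to\infty$, this converges to $\E[Z_M\wedge M]=\kappa_MB$. \qed

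\subsection{Proof of Theorem \ref{thm:whittle}}
\label{app:whittle}

\emph{Step 1.} We reduce to Theorem \ref{thm:main}. Choose $K>0$ with $W_{\min}+K>0$, and replace each $r_i(x,a)$ by $r_i(x,a)+Ka$. The new Bellman equation at price $\theta+K$ is the old one at price $\theta$. So the new indices are $W_i+K>0$, and the new index policy always activates exactly $M$ arms.

The change adds $KM$ to the reward of every policy with exactly $M$ active arms, and all such policies are admissible. Theorem \ref{thm:main} for the new rewards therefore gives
\[
0\leq V^=-J^=\leq\int_{-K}^\infty d(\theta)\,d\theta .
\]
We have $S^\theta=N$ for $\theta<W_{\min}$, and $S^\theta=0$ for $\theta\geq W_{\max}$. So $d$ vanishes outside $[W_{\min},W_{\max}]$, and the first upper bound follows. The same shift shows that Lemma \ref{lem:single}(ii) holds for all $\theta\geq-K$.

\smallskip
\emph{Step 2.} By \eqref{eq:cg}, $d(\theta)\leq(1-\kappa_M)\,m(\theta)$. The last expression in \eqref{eq:d} is unchanged when $(S^\theta,M)$ is replaced by $(N-S^\theta,N-M)$. Hence also $d(\theta)\leq(1-\kappa_{N-M})(N-m(\theta))$. We use the first bound for $\theta\geq0$ and the second for $\theta<0$.

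Let $\rho_i^\bullet$ be the long-run reward of arm $i$ when it is always active, so that $\rho_i^{-K}=\rho_i^\bullet+K$. By Lemma \ref{lem:single}(ii),
\[
\int_0^\infty\alpha_i(\theta)\,d\theta=\rho_i^0-\rho_i^\circ,\qquad\int_{-K}^0(1-\alpha_i(\theta))\,d\theta=\rho_i^0-\rho_i^\bullet .
\]
Each of $\rho_i^0$, $\rho_i^\circ$ and $\rho_i^\bullet$ is an average of values of $r_i$, so both differences are at most $\Omega$. Summing over $i$ gives
\[
\int_{-K}^\infty d(\theta)\,d\theta\leq N\Omega\,\big((1-\kappa_M)+(1-\kappa_{N-M})\big).
\]
It remains to use $1-\kappa_k\leq(2\pi k)^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{thm:rates}}
\label{app:rates}

Theorems \ref{thm:main} and \ref{thm:whittle} give $\Gamma\leq\int_{\mathcal I}d(\theta)\,d\theta$ in both versions. By the inequality of \cite{Hoeffding}, each of $\P(S^\theta-m(\theta)\geq t)$ and $\P(m(\theta)-S^\theta\geq t)$ is at most $e^{-2t^2/N}$ for $t\geq0$. With $z:=|m(\theta)-M|$, formula \eqref{eq:d} then yields
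\[
d(\theta)\leq\int_0^\infty e^{-2(z+t)^2/N}dt\leq e^{-2z^2/N}\int_0^\infty e^{-2t^2/N}dt=\sqrt{\frac{\pi N}8}\;e^{-2z^2/N}.
\]
This proves the general bound and Claim (1). For Claim (2), substitute $t=\eta\sqrt N(\theta-\theta^\star)$ to get
\[
\Gamma\leq\frac1\eta\sqrt{\frac\pi8}\int_\R e^{-2((|t|-1)^+)^2}dt=\frac1\eta\sqrt{\frac\pi8}\Big(2+\sqrt{\frac\pi2}\Big)\leq\frac3\eta.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:case}}
\label{app:case}

\emph{Step 1.} In the variable $x=n-y$, activation raises the death rate and leaves the birth rate unchanged. So Assumption \ref{ass:inter} holds by Remark \ref{rem:bd}. The stock $y=0$ can be reached from every state under every rule, which gives Assumption \ref{ass:uni}. An arm that is never activated is absorbed at $y=0$, where $f(0)=0$. Hence $R^\circ=0$.

The sequence $\Delta c\geq0$ is nondecreasing and the sequence $\Delta\mu\geq0$ is nonincreasing, with $\Delta\mu(0)>0$. Thus $\Delta c(y+1)\Delta\mu(j)\geq\Delta c(j)\Delta\mu(y+1)$ for $j\leq y$. It follows that the quotient in \eqref{eq:Wcase} is nondecreasing in $y$. So $W$ is nonincreasing in $y$, that is, nondecreasing in $x$.

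\smallskip
\emph{Step 2.} Fix $\theta\geq0$ and let $k=\#\{y:W(y)>\theta\}$. Note that $k\leq n$, because $W(n)\leq0$. Put
\[
\varphi:=\lambda f-\theta\mu,\qquad\bar\varphi(y):=\frac1{G(y)}\sum_{z\leq y}s(z)\varphi(z).
\]
For $y<n$, summation by parts gives
\begin{equation}
\label{eq:sign}
G(y)\big(\varphi(y+1)-\bar\varphi(y)\big)=\sum_{j\leq y}G(j)\Delta\varphi(j)=(W(y)-\theta)\sum_{j\leq y}G(j)\Delta\mu(j).
\end{equation}
The value $\bar\varphi(y+1)$ is a convex combination of $\bar\varphi(y)$ and $\varphi(y+1)$, with positive weights. So $\bar\varphi$ is increasing on $\{0,\dots,k\}$ and nonincreasing on $\{k,\dots,n\}$. Define $q(n):=-\theta$ and
\[
q(y):=\frac{G(y)\,(\bar\varphi(k)-\bar\varphi(y))}{\lambda s(y)}\quad(y<k),\qquad q(y):=\frac{\varphi(y+1)-\bar\varphi(k)}{\mu(y+1)}\quad(k\leq y<n).
\]

For $y<k$ we have $q(y)>0$. For $k\leq y<n$ we have $\varphi(y+1)\leq\bar\varphi(y)\leq\bar\varphi(k)$, and so $q(y)\leq0$. If in addition $W(y)=\theta$, then $W=\theta$ on $\{k,\dots,y\}$; both inequalities are then equalities by \eqref{eq:sign}, and $q(y)=0$. Lastly, $q(n)\leq0$, and $W(n)\geq\theta$ forces $\theta=0$ and $q(n)=0$. Thus $q$ has the signs required in Assumption \ref{ass:index}.

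\smallskip
\emph{Step 3.} Let $\rho:=\bar\varphi(k)/\lambda$, and define $h$, up to a constant, by $\lambda\Delta h(y)=q(y)+\theta$ for $y<n$. Then $q$ is the advantage of activating. In terms of rates, the Bellman equation reads $\rho=f(y)-\mu(y)\Delta h(y-1)+q(y)^+$, where the middle term is absent for $y=0$. Equivalently,
\begin{equation}
\label{eq:check}
\bar\varphi(k)=\varphi(y)-\mu(y)\,q(y-1)+\lambda\,q(y)^+ .
\end{equation}
For $y>k$, this is the definition of $q(y-1)$. For $y\leq k$, we have
\[
\lambda s(y)\,q(y)^+=\sum_{z\leq y}s(z)\big(\bar\varphi(k)-\varphi(z)\big),
\]
both sides being zero at $y=k$. Subtracting the same identity at $y-1$, and using $\lambda s(y-1)=\mu(y)s(y)$, gives \eqref{eq:check}. So Assumption \ref{ass:index} holds.

The rule at price $\theta$ is active exactly when $y<k$. By detailed balance, its invariant law is $s/G(k)$ on $\{0,\dots,k\}$, which gives $\alpha(\theta)=1-s(k)/G(k)$. The bound $J^\star\geq\kappa_MV$ now follows from Theorem \ref{thm:ratio}. \qed

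\end{document}
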